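\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amscd,enumitem,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),ref=(\roman*)}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\hY}{\hat{\mathcal Y}}
\newcommand{\bS}{\mathbb S}
\newcommand{\one}{\mathbf 1}
\newcommand{\xto}{\xrightarrow}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Cdual}{\mathrm{Cat}_{\mathrm{st}}^{\mathrm{dual}}}
\newcommand{\Mot}{\mathrm{Mot}^{\mathrm{loc}}}
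\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Fiber}{Fiber}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Sp}{Sp}

\title[A short proof of the theorem of the heart for $KH$]{A short proof of the theorem of the heart for homotopy $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Efimov's theorem of the heart for Weibel's homotopy $K$-theory, both for small stable $\infty$-categories with bounded $t$-structures and for dualizable $t$-categories. The original proof rests on a sharp theorem of the heart for negative $K$-groups. We show that a cruder estimate suffices, and we derive that estimate from an elementary lemma on $K_0$. The argument takes place in the larger class of $t$-structures which are compactly assembled up to a finite shift, and it also gives d\'evissage for $KH$.
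\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is a theorem of Efimov on Weibel's homotopy $K$-theory \cite{Wei89}. For a small stable category $\cT$, the spectrum $KH(\cT)$ is the realization of the simplicial spectrum $[p]\mapsto K(\cT\otimes\Perf(\bS[\lambda_1,\dots,\lambda_p]))$. Here $K$ is non-connective $K$-theory and $\bS[\lambda]=\Sigma^\infty_+\mathbb N$.

\begin{theo}[Efimov \cite{E26}]\label{th:small}
For every bounded $t$-structure on a small stable category $\cT$, the map $KH(D^b(\cT^\heartsuit))\to KH(\cT)$ given by the realization functor is an equivalence.
\end{theo}

The corresponding statement for connective $K$-theory is due to Barwick \cite{Bar15}. Antieau, Gepner and Heller \cite{AGH19} extended it to $K_{-1}$, and to all degrees when the heart is noetherian. For non-connective $K$-theory it is false in general \cite{RSW24}, already in degree $-3$ \cite{E26}.

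Efimov proves Theorem \ref{th:small} more generally for dualizable $t$-categories \cite[Theorem 6.1]{E26}. We reprove it in that generality (Corollary \ref{cor:heart}), as a special case of the next statement. Consider a dualizable category $\cC$ with a $t$-structure which is accessible and compatible with filtered colimits, and whose heart generates $\cC$. We say that $\cC$ has \emph{defect $\leq d$} if the functor $\hY:\cC\to\Ind(\cC)$ takes $\cC_{\leq 0}$ to $\Ind(\cC)_{\leq d}$. Dualizable $t$-categories are the case $d=0$. A strongly continuous functor $F:\cC\to\cD$ whose image generates $\cD$ is \emph{$(-n)$-coconnective} if $\Cone(\Id\to F^RF)$ takes $\cC_{\leq 0}$ to $\cC_{\leq -n}$.

\begin{theo}\label{th:main_intro}
If $\cC$ has finite defect and $F:\cC\to\cD$ is $(-1)$-coconnective, then $KH^{\cont}(\cC)\to KH^{\cont}(\cD)$ is an equivalence.
\end{theo}

The proof in \cite{E26} has three stages. The first is a sharp comparison of $K^{\cont}(\cC)$ with the $K$-theory of the exact categories $\cC_{[0,m]}$. It requires a theory of large exact categories and their stable envelopes, as well as a dualizable two-sided completion of $\cC$. The second deduces sharp coconnectivity estimates for $K$-groups and higher nil groups, using deformed tensor algebras. The third is a simultaneous induction on two families of statements with four parameters each.

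Our proof uses none of these tools, and it does not use Barwick's theorem or Quillen's d\'evissage. There are three simplifications.

\begin{enumerate}
\item The only $K$-theoretic computation is Lemma \ref{lem:K_0}. It shows that a split functor is surjective on $K_0$ if it is an equivalence on objects of amplitude $[0,d+1]$. The proof removes one homotopy object at a time. Since Calkin categories and polynomial extensions raise the defect by at most one, this lemma reaches all the negative $K$-groups that we need.
\item The factorization which doubles the coconnectivity of a functor is checked by one computation with adjoints in a comma category (Proposition \ref{prop:factor}). The middle category never has to be identified.
\item The passage to $KH$ is a count. After $m$ doublings, a $(-4)$-coconnective functor has been cut into $2^m-1$ pieces which are $\mathbb A^1$-contractible, and further pieces which are more than $3\cdot 2^m$-fold coconnective. Each contraction costs two degrees, and $2\cdot 2^m<3\cdot 2^m$. The remaining functors reduce formally to $(-4)$-coconnective ones.
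\end{enumerate}

We do not recover the sharp estimates of \cite{E26} for $K$-groups: in defect $0$, our Theorem \ref{th:estimate} is weaker by three degrees. On the other hand, Theorems \ref{th:main_intro} and \ref{th:estimate} hold in every finite defect. This partly answers \cite[Question 1.7]{E26}, where the defect condition appears.

Several ideas are taken from earlier work. The plan of doubling the coconnectivity and contracting tensor algebras by their grading is Efimov's \cite[Sections 5 and 6]{E26}. So are the behaviour of $t$-structures under the Calkin construction \cite[Proposition 4.6]{E26} and the upward induction on the degree in the proof of Theorem \ref{th:estimate}. The short exact sequence in Proposition \ref{prop:factor} is the one of Land and Tamme \cite{LT19,LT23}, in the form used in \cite[Proposition 5.6]{E26}. The contraction of a graded algebra is the classical Swan--Weibel homotopy, and $t$-structures on modules over coconnective algebras were studied by Burklund and Levy \cite{BL23}. We prove everything we need from this list. In related recent work, He \cite{He26} develops the Land--Tamme constructions for monads and answers Efimov's question on coanalyticity, and Kim \cite{Kim26} studies $\mathbb A^1$-invariance of continuous $K$-theory in the connective range.

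The paper is organized as follows. Section \ref{sec:defect} lists the background that we quote and establishes the formal properties of coconnective functors. Section \ref{sec:split} contains the lemma on $K_0$. In Section \ref{sec:estimates} we construct the factorization and obtain the estimate for $K$-groups. In Section \ref{sec:heart} we prove Theorem \ref{th:main_intro}, and deduce the theorem of the heart and d\'evissage.

\medskip
\noindent{\bf Convention.} {\it Categories are $\infty$-categories, functors between stable categories are exact, and the grading is homological. The symbol $\Hom$ denotes the mapping spectrum, and $\Ext^i=\pi_{-i}\Hom$. A $t$-structure on a presentable category $\cC$ is always assumed to be accessible, with $\cC_{\leq 0}$ closed under filtered colimits. We write $\cC^b$ for the bounded objects and $\cC_{[a,b]}$ for $\cC_{\geq a}\cap\cC_{\leq b}$.}

\section{$t$-structures of finite defect}\label{sec:defect}

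\subsection{Reminder on dualizable categories and motives}\label{ssec:reminder}

The following is standard; see \cite[Section D.7]{Lur18} and \cite[Section 1]{E24}. A functor $F$ between presentable stable categories is \emph{continuous} if it preserves colimits, and \emph{strongly continuous} if its right adjoint $F^R$ does so too. A presentable stable category $\cC$ is \emph{dualizable} if $\colim:\Ind(\cC)\to\cC$ has a left adjoint $\hY$. This adjoint is fully faithful, takes values in $\Ind(\cC^{\omega_1})$, and maps naturally to the Yoneda embedding $\cY$. If $x$ is a filtered colimit of compact objects, then $\hY(x)$ is their formal colimit. A continuous functor $F$ between dualizable categories is strongly continuous exactly when the natural map $\hY\circ F\to\Ind(F)\circ\hY$ is invertible. Dualizable categories and strongly continuous functors form a category $\Cdual$, whose filtered colimits are computed in $\mathrm{Pr}^L$.

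We call a continuous functor $F:\cC\to\cD$ \emph{generating} if its image generates $\cD$ as a localizing subcategory, that is, if $F^R$ is conservative. For a strongly continuous generating $F$ we use three facts without further comment.
\begin{itemize}
\item We have $\cD\simeq\Mod_{F^RF}(\cC)$, by the Barr--Beck--Lurie theorem.
\item A continuous functor $H$ on $\cD$ is strongly continuous if $HF$ is, since $F^R$ is continuous and conservative.
\item If $\cC$ is dualizable then so is $\cD$, since the objects on which $\hY$ is defined form a localizing subcategory containing $F(\cC)$.
\end{itemize}

We use localizing motives for bookkeeping \cite{BGT13,BGT14,E24,E25}. There is a presentably symmetric monoidal stable category $\Mot$, with unit $\one$, and a symmetric monoidal functor $\cU:\Cdual\to\Mot$. It preserves filtered colimits and takes short exact sequences to cofiber sequences. There is also a continuous functor $K:\Mot\to\Sp$ with $K(\cU(\cC))=K^{\cont}(\cC)$, and $K^{\cont}(\cC)=K(\cC^\omega)$ if $\cC$ is compactly generated. We write $\cU(R)=\cU(\Mod_R)$ for a ring spectrum $R$, and $\cC[\lambda]=\Mod_{\bS[\lambda]}\otimes\,\cC$. The continuous functor
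\begin{equation}\label{eq:KH}
KH:\Mot\to\Sp,\qquad KH(X)=\colim_{[p]\in\Delta^{op}}K(\cU(\bS[\lambda_1,\dots,\lambda_p])\otimes X),
\end{equation}
takes $\cU(\cC)$ to $KH^{\cont}(\cC)$. It is $\mathbb A^1$-invariant: the map $KH(X)\to KH(\cU(\bS[\lambda])\otimes X)$ is an equivalence for all $X$ \cite[Theorem 8.1, Corollary 8.3]{E25}.

For a morphism $F:\cC\to\cD$ in $\Cdual$ we put
\[
M(F)=\Cone(\cU(\cC)\to\cU(\cD)),\qquad G_F=\Cone(\Id_{\cC}\to F^RF).
\]
Composable functors give a cofiber sequence $M(F')\to M(F''F')\to M(F'')$.

\subsection{The defect}

A $t$-structure on a dualizable category $\cC$ induces one on $\Ind(\cC)$. The functor $\colim$ is $t$-exact, so $\hY$ is right $t$-exact.

\begin{defi}
Let $d\geq 0$. A dualizable category $\cC$ with a $t$-structure has defect $\leq d$ if $\cC^\heartsuit$ generates $\cC$ as a localizing subcategory and $\hY(\cC_{\leq 0})\subset\Ind(\cC)_{\leq d}$. If $d=0$, then $\cC$ is called a dualizable $t$-category.
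\end{defi}

For example, if $\cT$ is a small stable category with a bounded $t$-structure, then $\Ind(\cT)$ is a dualizable $t$-category.

\begin{lemma}\label{lem:defect}
Suppose that $\cC$ has defect $\leq d$.
\begin{enumerate}
\item\label{d1} The $t$-structure is right complete, and $\cC_{\leq 0}$ is generated under extensions and filtered colimits by the objects of $\cC^\heartsuit[-i]$, $i\geq 0$.
\item\label{d2} The functor $\hY$ takes values in $\Ind(\cC^b)$. In particular, compact objects of $\cC$ are bounded.
\item\label{d3} The category $\cC[\lambda]$ has a $t$-structure of defect $\leq d+1$, for which $\cC[\lambda]_{\leq 0}$ is the preimage of $\cC_{\leq 0}$ under the forgetful functor.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{d1} An object of $\bigcap_a\cC_{\leq a}$ is right orthogonal to all shifts of the heart, so it vanishes. Hence $x\cong\colim_k\tau_{\geq -k}x$ for all $x$, and both assertions follow.

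\ref{d2} The functor $\hY$ is continuous and takes the generating subcategory $\cC^\heartsuit$ to $\Ind(\cC)_{[0,d]}=\Ind(\cC_{[0,d]})$. If $x$ is compact, then $\cY(x)=\hY(x)$ lies in $\Ind(\cC^b)$, so $x$ is a retract of a bounded object.

\ref{d3} Take the $t$-structure generated by the free modules $x[\lambda]$ with $x\in\cC_{\geq 0}$ \cite[Proposition 1.4.4.11]{Lur17}. Its coconnective part is as stated. The functor $x\mapsto x[\lambda]$ is $t$-exact, strongly continuous and generating. Every module with underlying object $x$ is the cone of a map $x[\lambda]\to x[\lambda]$, which gives the bound $d+1$.
\end{proof}

\subsection{Coconnective functors}

\begin{defi}
Let $\cC$ have defect $\leq d$ and let $n\geq 1$. A strongly continuous generating functor $F:\cC\to\cD$ is $(-n)$-coconnective if $G_F(\cC_{\leq 0})\subset\cC_{\leq -n}$. We then say that $F$ has type $(n,d)$. We call $F$ split if it has a strongly continuous left inverse.
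\end{defi}

The functor $G_{F[\lambda]}$ acts on underlying objects by $G_F$. Thus Lemma \ref{lem:defect}\ref{d3} gives
\begin{equation}\label{eq:poly}
F\text{ has type }(n,d)\quad\Longrightarrow\quad F[\lambda_1,\dots,\lambda_p]\text{ has type }(n,d+p).
\end{equation}
No $t$-structure on $\cD$ is needed for the definition. We always use the following one.

\begin{prop}\label{prop:target}
Let $F:\cC\to\cD$ have type $(n,d)$. Then $\cD$ has a $t$-structure with $\cD_{\leq 0}=(F^R)^{-1}(\cC_{\leq 0})$ and with the following properties.
\begin{enumerate}
\item\label{t1} The functor $F$ is $t$-exact. The subcategory $\cD_{\geq 0}$ is generated by $F(\cC_{\geq 0})$ under extensions and colimits, and $\cD_{\leq 0}$ is generated by $F(\cC_{\leq 0})$ under extensions and filtered colimits.
\item\label{t2} The category $\cD$ has defect $\leq d$.
\item\label{t3} If $n\geq 2$, then $F$ restricts to an equivalence $\cC_{[0,n-2]}\simeq\cD_{[0,n-2]}$.
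\end{enumerate}
\end{prop}

\begin{proof}
Take the $t$-structure generated by $F(\cC_{\geq 0})$. Its coconnective part is as stated, and is closed under filtered colimits. The functor $F$ is $t$-exact because $F^RF$ preserves $\cC_{\leq 0}$.

For $y\in\cD$ put $y'=\Cone(FF^Ry\to y)$. The map $F^RFF^Ry\to F^Ry$ has a section given by the unit. Hence $F^Ry\to F^Ry'$ is zero and $F^Ry'\cong G_F(F^Ry)[1]$. In particular,
\begin{equation}\label{eq:counit}
y\in\cD_{\leq a}\quad\Longrightarrow\quad y'\in\cD_{\leq a+1-n}.
\end{equation}
For $y\in\cD_{\leq 0}$, iteration gives a sequence $y\to y'\to y''\to\cdots$ in $\cD_{\leq 0}$. Its colimit is killed by $F^R$, so it is zero. Thus $y$ is the colimit of the objects $\Fiber(y\to y^{(k)})$, and each of these is a finite extension of the objects $F(F^Ry^{(l)})$, $l<k$. This proves \ref{t1}. Since $\hY F\cong\Ind(F)\hY$ and $F$ is generating, \ref{t2} follows.

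For \ref{t3}, the restriction of $F$ has right adjoint $\tau_{\geq 0}F^R$. For $x\in\cC_{[0,n-2]}$ the unit is invertible, since $G_Fx\in\cC_{\leq -2}$. For $y\in\cD_{[0,n-2]}$ the counit is the map $\tau_{\geq 0}FF^Ry\to y$. It is invertible, since $y'\in\cD_{\leq -1}$ by \eqref{eq:counit}.
\end{proof}

\begin{cor}\label{cor:two_of_three}
Let $F$ have type $(n,d)$, and let $\cC\xto{F'}\cC'\xto{F''}\cD$ be a factorization of $F$ in $\Cdual$ with $F'$ generating. Suppose that
\[
W=\Cone(F'^RF'\to F^RF)
\]
takes $\cC_{\leq 0}$ to $\cC_{\leq -n'}$, where $n'\geq n$. Then $F'$ has type $(n,d)$ and $F''$ has type $(n',d)$.
\end{cor}

\begin{proof}
The first assertion follows from $G_{F'}=\Fiber(G_F\to W)$. Since $W=F'^RG_{F''}F'$, the functor $G_{F''}$ takes $F'(\cC_{\leq 0})$ to $\cC'_{\leq -n'}$. Now apply Proposition \ref{prop:target}\ref{t1} and \ref{t2} to $F'$.
\end{proof}

\subsection{The realization functor}

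Let $\cA$ be a Grothendieck abelian category. We need the following properties of its unseparated derived category $\check D(\cA)$.
\begin{itemize}
\item It has a right complete $t$-structure with heart $\cA$, and the $\Ext$ groups between objects of $\cA$ are the Yoneda ones. If $\cC$ is presentable stable with a right complete $t$-structure, then restriction identifies continuous $t$-exact functors $\check D(\cA)\to\cC$ with exact colimit-preserving functors $\cA\to\cC^\heartsuit$ \cite[Section C.5.8]{Lur18}.
\item For a small abelian category $\cA_0$ there is a $t$-exact equivalence $\check D(\Ind(\cA_0))\simeq\Ind(D^b(\cA_0))$ \cite[Theorem 4.9]{Kr15}.
\end{itemize}
The \emph{realization functor} $\check D(\cC^\heartsuit)\to\cC$ is the one extending the identity of $\cC^\heartsuit$.

Following \cite{E26}, we call $\cA$ \emph{coherently assembled} if $\colim:\Ind(\cA)\to\cA$ has an exact left adjoint $\hY$. An exact colimit-preserving functor between such categories is \emph{strongly continuous} if it commutes with $\hY$. The heart of a dualizable $t$-category is coherently assembled, by restriction of $\hY$.

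\begin{prop}\label{prop:realization}
\leavevmode
\begin{enumerate}
\item\label{r1} If $\cA$ is coherently assembled, then $\check D(\cA)$ is a dualizable $t$-category.
\item\label{r2} For a dualizable $t$-category $\cC$, the functor $\check D(\cC^\heartsuit)\to\cC$ has type $(2,0)$.
\item\label{r3} Let $\cB\to\cA$ be a fully faithful, exact and strongly continuous functor of coherently assembled abelian categories, whose image generates $\cA$ under extensions and filtered colimits. Then $\check D(\cB)\to\check D(\cA)$ has type $(1,0)$.
\end{enumerate}
\end{prop}

\begin{proof}
\ref{r1} For a suitable large $\kappa$, the category $\cA^\kappa$ is an abelian subcategory of $\cA$ and $\hY$ takes values in $\Ind(\cA^\kappa)$. The functors $\hY$ and $\colim$ then give continuous $t$-exact functors
\[
\check D(\cA)\xto{i}\Ind(D^b(\cA^\kappa))\xto{r}\check D(\cA),\qquad ri\cong\Id.
\]
So $\check D(\cA)$ is generated by its heart. For $x\in\check D(\cA)$, the functor $\Hom(x,\colim(-))$ is a retract of the functor corepresented by $\Ind(r)(\hY(ix))$. Hence $\hY(x)$ exists and is a retract of this object. It is coconnective if $x$ is.

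We prove \ref{r2} and \ref{r3} together. Denote the functor by $F$, and put $n=2$, respectively $n=1$. Clearly $F$ is generating. The map $\hY F\to\Ind(F)\hY$ of continuous functors is invertible on the heart, so it is invertible, and $F$ is strongly continuous.

For $a,b$ in the heart of the source, the map $\Ext^i(a,b)\to\Ext^i(Fa,Fb)$ is bijective for $i<n$ and injective for $i=n$. In case \ref{r3} this follows from full faithfulness. In case \ref{r2}, both $\Ext^1$ groups classify extensions in the heart. A Yoneda class in $\Ext^2(a,b)$ is the product of an extension $0\to w\to z\to a\to 0$ with some $\beta\in\Ext^1(w,b)$. In either category it vanishes exactly when $\beta$ lifts to $\Ext^1(z,b)$, which gives injectivity.

Thus $\Hom(a,G_Fb)\in\Sp_{\leq -n}$ for all $a$ and $b$. The object $G_Fb$ is bounded above. Taking its homotopy objects for $a$, from the top down, we find that it lies in degrees $\leq -n$. We conclude by Lemma \ref{lem:defect}\ref{d1}.
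\end{proof}

\section{Negative $K$-groups of split functors}\label{sec:split}

The goal of this section is the following vanishing result.

\begin{prop}\label{prop:split}
If $F$ is split of type $(n,d)$, then $K_{-s}(M(F))=0$ for $1\leq s\leq n-d-3$.
\end{prop}

By a \emph{$(d,m)$-retraction} we mean a pair of strongly continuous $t$-exact functors $\cC\xto{F}\cD\xto{r}\cC$ between categories of defect $\leq d$, such that $rF\cong\Id$ and $F$ restricts to an equivalence $\cC_{[0,m]}\simeq\cD_{[0,m]}$.

For $\cC$ of defect $\leq d$ we use the functor
\[
\Phi:\cC\to\Ind(\cC),\qquad\Phi(x)=\Cone(\hY(x)\to\cY(x)).
\]
It kills compact objects, is right $t$-exact, and takes $\cC_{\leq a}$ to $\Ind(\cC)_{\leq a+d+1}$.

\begin{lemma}\label{lem:K_0}
For a $(d,d+1)$-retraction $\cC\xto{F}\cD\xto{r}\cC$ of compactly generated categories, the map $K_0(\cC^\omega)\to K_0(\cD^\omega)$ is surjective.
\end{lemma}

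\begin{proof}
We prove the following by induction on $a\geq -1$. If $w\in\cD^\omega$ fits into a cofiber sequence
\[
Fu\to w\to z,\qquad u\in\cC,\quad z\in\cD_{[0,a]},
\]
then $[w]$ lies in the image of $K_0(\cC^\omega)$. Compact objects are bounded, so up to a shift the case $u=0$ gives the lemma.

If $a=-1$, then $z=0$ and $w\cong Fu$, where $u\cong rw$ is compact.

Let $a\geq 0$. In the cofiber sequence $u\to rw\to rz$ the middle term is compact, so
\[
\Phi(u)\cong\Phi(rz)[-1]\in\Ind(\cC)_{\leq a+d}.
\]
Therefore the map $\cY(\tau_{>a+d}u)\to\cY(u)$ lifts to $\hY(u)$. This means that $\tau_{>a+d}u\to u$ factors through a compact object $x$. Put $u'=\Cone(x\to u)$ and $w'=\Cone(Fx\to w)$. Then $w'$ is compact, and there is a cofiber sequence $Fu'\to w'\to z$. Since $u\to u'$ factors through $\tau_{\leq a+d}u$, its boundary map factors as
\[
z\to F(\tau_{\leq a+d}u)[1]\to Fu'[1],
\]
where the second arrow is the image of a morphism in $\cC$.

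Write $\tau_{\geq a}z\cong Fv$ with $v\in\cC^\heartsuit[a]$. The restriction of the first arrow to $Fv$ factors through $F(\tau_{\geq a}((\tau_{\leq a+d}u)[1]))$, which lies in $\cD_{[a,a+d+1]}$. As $F$ is fully faithful on $\cC_{[a,a+d+1]}$, this restriction also comes from $\cC$. Hence the composite $Fv\to z\to Fu'[1]$ has the form $F(g)$ for some $g:v\to u'[1]$, and we obtain a cofiber sequence
\[
F(\Fiber(g))\to w'\to\tau_{<a}z.
\]
By induction $[w']$ lies in the image of $K_0(\cC^\omega)$. So does $[w]=[w']+[Fx]$.
\end{proof}

To reach negative degrees we use a bounded version of the Calkin construction.

\begin{lemma}\label{lem:Calkin}
For every $(d,m)$-retraction $(F,r)$ there is a $(d+1,m)$-retraction $(F',r')$ of compactly generated categories with $M(F')\cong M(F)[1]$.
\end{lemma}

\begin{proof}
Choose an uncountable regular $\kappa$ such that $\cC^\kappa$ and $\cD^\kappa$ are stable under truncations. By Lemma \ref{lem:defect}\ref{d2}, the functor $\hY$ takes $\cC$ to $\Ind(\cC^{\kappa,b})$. Put
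\[
\cC'=\ker(\colim:\Ind(\cC^{\kappa,b})\to\cC).
\]
Since $\colim$ is continuous and $t$-exact, $\cC'$ inherits a $t$-structure. Its inclusion has the left adjoint $p(X)=\Cone(\hY(\colim X)\to X)$, and we have a short exact sequence in $\Cdual$
\[
0\to\cC\xto{\hY}\Ind(\cC^{\kappa,b})\xto{p}\cC'\to 0.
\]
The middle term has zero motive, by the Eilenberg swindle with the endofunctor $x\mapsto\bigoplus_{\mathbb N}x$ of $\cC^{\kappa,b}$. Thus $\cU(\cC')\cong\cU(\cC)[1]$.

The objects $\Phi(x)=p(\cY(x))$, for $x\in\cC^{\kappa,b}$, are compact generators of $\cC'$. They are bounded, so $\cC'$ is generated by its heart. Any $X\in\cC'_{\leq 0}$ is a filtered colimit of objects $\cY(x_i)$ with $x_i\in\cC^{\kappa,b}_{\leq 0}$. Hence $X\cong p(X)\cong\colim_i\Phi(x_i)$ is a filtered colimit of compact objects of $\cC'_{\leq d+1}$. It follows that $\cC'$ has defect $\leq d+1$.

Define $\cD'$ in the same way. The functors $F$ and $r$ preserve bounded $\kappa$-compact objects, and their ind-completions commute with $\colim$ and $\hY$. So they restrict to $t$-exact functors $F':\cC'\to\cD'$ and $r':\cD'\to\cC'$ which commute with $p$. In particular, $F'$ and $r'$ preserve compact objects, and $M(F')\cong M(F)[1]$. Finally, $F$ and $r$ are mutually inverse on $\cC^\kappa_{[0,m]}$ and $\cD^\kappa_{[0,m]}$. Since
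\[
\cC'_{[0,m]}=\ker(\colim:\Ind(\cC^\kappa_{[0,m]})\to\cC),
\]
the functors $F'$ and $r'$ are mutually inverse on $\cC'_{[0,m]}$ and $\cD'_{[0,m]}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:split}]
Let $r$ be a strongly continuous left inverse of $F$. It is $t$-exact by Proposition \ref{prop:target}\ref{t1}, so $(F,r)$ is a $(d,n-2)$-retraction by the rest of that proposition. Applying Lemma \ref{lem:Calkin} $s$ times, we get a $(d+s,n-2)$-retraction $(F',r')$ of compactly generated categories with $M(F')\cong M(F)[s]$. As $F'$ is split, $K_0(M(F'))$ is the cokernel of $K_0^{\cont}(F')$. It vanishes by Lemma \ref{lem:K_0}, because $n-2\geq d+s+1$.
\end{proof}

\section{Coconnectivity estimates}\label{sec:estimates}

We now treat functors which need not be split, and all degrees above a bound.

\begin{theo}\label{th:estimate}
If $F$ has type $(n,d)$ with $n\geq d+3$, then $K_j(M(F))=0$ for $j\geq d+3-n$.
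\end{theo}

The reduction to Proposition \ref{prop:split} rests on a factorization which will be used again for $KH$.

\begin{prop}\label{prop:factor}
Let $F:\cC\to\cD$ have type $(n,d)$. There are a factorization $\cC\xto{F'}\cC'\xto{F''}\cD$ of $F$ and a split functor $\Theta:\cC\to\cE$ of type $(n+1,d)$ such that:
\begin{enumerate}
\item\label{f1} $M(F')\cong M(\Theta)[1]$;
\item\label{f2} $F'$ has type $(n,d)$ and $F''$ has type $(2n-1,d)$;
\item\label{f3} the natural map $G_F\to W=\Cone(F'^RF'\to F^RF)$ is zero.
\end{enumerate}
\end{prop}

\begin{proof}
Write $T=F^RF$ and $G=G_F$. Let $\cP$ be the presentable stable category of triples $(x,y,\varphi)$, with $x,y\in\cC$ and $\varphi:Fx\to Fy$. We also view $\varphi$ as a map $x\to Ty$. Define functors $\cC\to\cP$ by
\[
i(z)=(z[-1],0,0),\qquad j(z)=(0,z,0),\qquad\Theta(z)=(z,z,\mathrm{id}_{Fz}).
\]
They form a cofiber sequence $i\to j\to\Theta$. Their right adjoints take $(x,y,\varphi)$ to $\Cone(x\to Ty)$, to $y$ and to $x\times_{Ty}y$, respectively, so they are continuous. The images of $i$ and $j$ generate $\cP$, which is therefore dualizable. From the formulas we read off
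\begin{equation}\label{eq:adjoints}
i^Rj\cong T,\qquad i^R\Theta\cong G,\qquad\Theta^Rj\cong G[-1],\qquad\Cone(\Id\to\Theta^R\Theta)\cong G[-1].
\end{equation}

Let $\iota:\cE\to\cP$ be the inclusion of the localizing subcategory generated by $\Theta(\cC)$; it is strongly continuous. By \eqref{eq:adjoints}, the functor $\Theta:\cC\to\cE$ has type $(n+1,d)$. The projection $\rho(x,y,\varphi)=x$ has the continuous fully faithful right adjoint $x\mapsto(x,0,0)$, and $\rho\Theta\cong\Id$. In particular, $\Theta:\cC\to\cE$ is split.

Let $\pi:\cP\to\cC'=\cP/\cE$ be the quotient, and put $F'=\pi j$. It is strongly continuous, and it is generating because $\pi i\cong\pi j$. The functor
\[
q:\cP\to\cD,\qquad q(x,y,\varphi)=\Cone(\varphi:Fx\to Fy),
\]
kills $\cE$, so $q\cong F''\pi$ for a continuous functor $F''$. We have $F''F'\cong qj\cong F$, so $F''$ is strongly continuous.

The short exact sequences $\cE\xto{\iota}\cP\xto{\pi}\cC'$ and $\cC\xto{j}\cP\xto{\rho}\cC$ identify the cone of $\cU(\cE)\oplus\cU(\cC)\to\cU(\cP)$ with $M(\pi j)$ and with $M(\rho\iota)$. Since $\rho\iota$ is left inverse to $\Theta$, we have $M(\rho\iota)\cong M(\Theta)[1]$. This proves \ref{f1}.

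The map $i\to j$ induces a map $j^R\to i^R$ with fiber $\Theta^R$, and hence a commutative diagram
\[
\begin{CD}
j^Rj @>>> j^R\pi^R\pi j @>>> j^Rq^Rqj\\
@VVV @VV{\sim}V @VV{\sim}V\\
i^Rj @>>> i^R\pi^R\pi j @>>> i^Rq^Rqj.
\end{CD}
\]
The top row is $\Id\to F'^RF'\to F^RF$. The two marked arrows are invertible because $\Theta^R\pi^R=0$. The composite of the bottom row is also invertible: this says that $q$ identifies $\Hom_{\cP}(ix,jy)$ with $\Hom_{\cD}(Fx,Fy)$, which is clear from the definition of $\cP$. The map $G\to W$ factors through the cone of this composite, which proves \ref{f3}.

It also follows that $W$ is the suspension of the cone of the first bottom arrow. Since $\Cone(\Id\to\pi^R\pi)\cong\iota\iota^R[1]$, we get
\[
W\cong(i^R\iota)\circ(\iota^Rj)[2].
\]
By the third formula in \eqref{eq:adjoints} and the definition of $\cE_{\leq 0}$, the functor $\iota^Rj$ takes $\cC_{\leq 0}$ to $\cE_{\leq -n-1}$. By the second formula and Proposition \ref{prop:target}\ref{t1}, the functor $i^R\iota$ takes $\cE_{\leq 0}$ to $\cC_{\leq -n}$. Hence $W(\cC_{\leq 0})\subset\cC_{\leq -2n+1}$, and Corollary \ref{cor:two_of_three} gives \ref{f2}.
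\end{proof}

\begin{cor}\label{cor:colimit}
If $F$ has type $(n,d)$, then $M(F)$ is a sequential colimit of finite extensions of motives $M(\Theta)[1]$, where each $\Theta$ is split of type $(n+1,d)$.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:factor} to $F$, then to $F''$, and so on. We obtain a sequence $\cC=\cC_0\to\cC_1\to\cdots$ over $\cD$, in which the cone of each map $\cU(\cC_k)\to\cU(\cC_{k+1})$ has the required form. It remains to show that $\cC_\infty=\colim_k\cC_k$ is equivalent to $\cD$.

Write $H_k:\cC\to\cC_k$ and $F_k:\cC_k\to\cD$ for the structure functors, $k\leq\infty$. All $H_k$ are strongly continuous and generating. The category $\cC_\infty$ is the limit of the $\cC_k$ along the right adjoints, and these are continuous, so $H_\infty^RH_\infty\cong\colim_kH_k^RH_k$. The transition maps between the functors
\[
\Cone(H_k^RH_k\to F^RF)\cong H_k^RG_{F_k}H_k
\]
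are zero by Proposition \ref{prop:factor}\ref{f3}, applied to $F_k$. Thus $H_\infty^RH_\infty\to F^RF$ is an isomorphism of monads, and $\cC_\infty\simeq\cD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:estimate}]
Fix $n$ and $d$. Let $(S_j)$ be the statement that $K_j(M(\Theta))=0$ for every split $\Theta$ of type $(n+1,d)$. Proposition \ref{prop:split} with $s=n-d-2$ gives $(S_{d+2-n})$. By Corollary \ref{cor:colimit}, $(S_j)$ implies that $K_{j+1}(M(F))=0$ for every $F$ of type $(n,d)$. In particular, it implies $(S_{j+1})$. The theorem follows by induction on $j$.
\end{proof}

\section{Theorem of the heart for $KH$}\label{sec:heart}

In the notation of Section \ref{sec:defect}, Theorem \ref{th:main_intro} reads as follows.

\begin{theo}\label{th:main}
If $F$ has type $(n,d)$ for some $n\geq 1$ and $d\geq 0$, then $KH(M(F))=0$.
\end{theo}

We first record the consequences.

\begin{cor}[Theorem of the heart]\label{cor:heart}
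For every dualizable $t$-category $\cC$, the map $KH^{\cont}(\check D(\cC^\heartsuit))\to KH^{\cont}(\cC)$ is an equivalence.
\end{cor}

\begin{cor}[D\'evissage]\label{cor:devissage}
For $\cB\to\cA$ as in Proposition \ref{prop:realization}\ref{r3}, the map $KH^{\cont}(\check D(\cB))\to KH^{\cont}(\check D(\cA))$ is an equivalence.
\end{cor}

\begin{proof}[Proof of the corollaries and of Theorem \ref{th:small}]
The corollaries follow from Theorem \ref{th:main} and Proposition \ref{prop:realization}. For $\cC=\Ind(\cT)$, the realization functor is the ind-completion of $D^b(\cT^\heartsuit)\to\cT$, so Corollary \ref{cor:heart} gives Theorem \ref{th:small}.
\end{proof}

To prove Theorem \ref{th:main}, we measure $\mathbb A^1$-homotopies by a tower of motives. Let $\ev_0,\ev_1:\cU(\bS[\lambda])\to\one$ be the evaluations at $0$ and $1$. Put
\[
N=\Fiber(\ev_0),\qquad Q=\Cone(\ev_1:N\to\one),
\]
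and let $\eta:\one\to Q$ be the canonical map. We have $\cU(\bS[\lambda])\cong\one\oplus N$, and comparison on the two summands shows that $\eta\circ\ev_0\cong\eta\circ\ev_1$. We call a motive $Z$ \emph{contractible} if $\eta_Z=\eta\otimes Z:Z\to Q\otimes Z$ is zero.

\begin{lemma}\label{lem:tensor}
Let $\Theta:\cC\to\cE$ be split of type $(n,d)$. There is a cofiber sequence $Z\to M(\Theta)\to M(\Theta')$, where $Z$ is contractible and $\Theta'$ has type $(2n-1,d)$.
\end{lemma}

\begin{proof}
A left inverse of $\Theta$ splits the unit, so $\Theta^R\Theta\cong\Id\oplus V$ with $V\cong G_\Theta$. Let $A=\bigoplus_{k\geq 0}V^{\circ k}$ be the free algebra on $V$ in the monoidal category $\Fun^L(\cC,\cC)$ of continuous endofunctors. The inclusion of $V$ extends to a map of monads $A\to\Theta^R\Theta$. Extension of scalars gives a factorization of $\Theta$,
\[
\cC\xto{\Lambda}\cB=\Mod_A(\cC)\xto{\Theta'}\cE.
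\]
The map $A\to\Theta^R\Theta$ restricts to an isomorphism on $\Id\oplus V$, so its cone is $\bigoplus_{k\geq 2}V^{\circ k}[1]$. This functor takes $\cC_{\leq 0}$ to $\cC_{\leq -2n+1}$. By Corollary \ref{cor:two_of_three}, $\Theta'$ has type $(2n-1,d)$.

It remains to see that $Z=M(\Lambda)$ is contractible. The augmentation of $A$ induces a left inverse $\varepsilon:\cB\to\cC$ of $\Lambda$. So $Z$ is the direct summand $\Fiber(\cU(\varepsilon))$ of $\cU(\cB)$. The map of monads $A\to\bS[\lambda]\otimes A$ which multiplies the generator $V$ by $\lambda$ induces a strongly continuous functor $h:\cB\to\cB[\lambda]$. By the freeness of $A$, we have $\ev_1h\cong\Id$ and $\ev_0h\cong\Lambda\varepsilon$. Hence
\[
\eta_{\cU(\cB)}\cong\eta_{\cU(\cB)}\circ\cU(\ev_1h)\cong\eta_{\cU(\cB)}\circ\cU(\ev_0h)\cong\eta_{\cU(\cB)}\circ\cU(\Lambda)\circ\cU(\varepsilon).
\]
The last map vanishes on the summand $Z$, so $\eta_Z=0$.
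\end{proof}

\begin{cor}\label{cor:filtration}
Let $F$ have type $(n,d)$ and let $m\geq 0$. Then $M(F)$ has a finite filtration with subquotients of two kinds: $2^m-1$ contractible motives, and $2^m$ motives $M(H)[s]$, where $0\leq s\leq m$ and $H$ has type $(2^m(n-1)+1,d)$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:factor} and Lemma \ref{lem:tensor}, $M(F)$ has a filtration with three subquotients $Z[1]$, $M(\Theta')[1]$ and $M(F'')$. The first is contractible, and both $\Theta'$ and $F''$ have type $(2n-1,d)$. This is the case $m=1$. To pass from $m$ to $m+1$, apply it to each subquotient of the second kind.
\end{proof}

\begin{lemma}\label{lem:Q}
If $H$ has type $(n,d)$ and $n\geq d+2l+|j|+3$, then $K_j(Q^{\otimes l}\otimes M(H))=0$.
\end{lemma}

\begin{proof}
The motive $Q^{\otimes l}$ is a finite extension of motives $N^{\otimes p}[p]$ with $0\leq p\leq l$. Moreover, $N^{\otimes p}\otimes M(H)$ is a direct summand of $M(H[\lambda_1,\dots,\lambda_p])$. By \eqref{eq:poly} and Theorem \ref{th:estimate}, the group $K_{j-p}$ of the latter motive vanishes, since $n\geq d+p+3$ and $j-p\geq d+p+3-n$.
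\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $L$ be the colimit of the sequence $\one\to Q\to Q^{\otimes 2}\to\cdots$, with transition maps $Q^{\otimes l}\otimes\eta$. We first show that
\begin{equation}\label{eq:L}
K(L\otimes M(F))=0\quad\text{for every $F$ of type $(4,d)$ and every $d$.}
\end{equation}
Fix $k\geq 0$ and $j\in\mathbb Z$, and choose $m$ with $2^m\geq d+2k+|j|+m+2$. Let $0=X_0\to\dots\to X_e=M(F)$ be the filtration from Corollary \ref{cor:filtration}. Consider a class $\alpha\in K_j(Q^{\otimes l}\otimes X_i)$, where $i\geq 1$ and $l\leq k+2^m$.
\begin{itemize}
\item If $X_i/X_{i-1}$ is contractible, then the image of $\alpha$ in $K_j(Q^{\otimes l+1}\otimes X_i)$ lifts to $K_j(Q^{\otimes l+1}\otimes X_{i-1})$.
\item Otherwise $X_i/X_{i-1}\cong M(H)[s]$, where $H$ has type $(3\cdot 2^m+1,d)$ and $0\leq s\leq m$. By the choice of $m$ we have $3\cdot 2^m+1\geq d+2l+|j-s|+3$. So $K_j(Q^{\otimes l}\otimes X_i/X_{i-1})=0$ by Lemma \ref{lem:Q}, and $\alpha$ itself lifts to $K_j(Q^{\otimes l}\otimes X_{i-1})$.
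\end{itemize}
Start with $l=k$ and $i=e$, and descend to $i=0$. The index $l$ increases only $2^m-1$ times, so the bound on $l$ holds throughout. Hence the map
\[
K_j(Q^{\otimes k}\otimes M(F))\to K_j(Q^{\otimes k+2^m-1}\otimes M(F))
\]
is zero. This proves \eqref{eq:L}.

Let $F$ have type $(4,d)$. By \eqref{eq:poly}, we may apply \eqref{eq:L} to each $F[\lambda_1,\dots,\lambda_p]$. Then \eqref{eq:KH} gives $KH(L\otimes M(F))=0$. By $\mathbb A^1$-invariance we have $KH(N\otimes X)=0$ for every motive $X$, so $KH$ inverts all the maps $\eta_X$. Therefore
\[
KH(M(F))\cong KH(L\otimes M(F))=0,
\]
which is the theorem for $n\geq 4$.

Finally, $KH$ is exact and continuous. By Corollary \ref{cor:colimit}, the theorem for type $(n+1,d)$ implies the theorem for type $(n,d)$. We apply this for $n=3$, $2$ and $1$.
\end{proof}

\end{document}
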